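\documentclass[a4paper]{amsart}
\usepackage{a4wide,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{setup}[equation]{Setup}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\setlist[enumerate]{font=\normalfont}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\COH}{\mathsf{Coh}}
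\newcommand{\QCOH}{\mathsf{QCoh}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\title{Necessary and sufficient conditions for GAGA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine exactly when a morphism from a ringed topos to a proper algebraic
stack with finite diagonal over a noetherian ring induces an equivalence on
coherent sheaves. Only $\HH^0$ and $\HH^1$ need to be finite, and no flatness
is assumed. We extend the criterion to stacks with a proper good moduli space,
and prove an algebraization theorem for morphisms with finite fibres.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be an algebraic stack of finite type over a noetherian ring $R$. An
analytification of $X$, of whatever kind, is a ringed topos with a morphism
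\[
  c\colon \cX\to X.
\]
One asks whether $c^*\colon\COH(X)\to\COH(\cX)$ is an equivalence, and whether
the comparison maps
\begin{equation}\label{eq:comparison}
  \HH^i(X,E)\to\HH^i(\cX,c^*E)
\end{equation}
are bijective for coherent $E$. Two kinds of answer are known.

\subsection{Particular analytifications}
For proper schemes both questions have a positive answer in complex
\cite{GAGA,SGA1}, formal \cite{EGA} and rigid \cite{Kopf} geometry. Proper
stacks are treated by Olsson \cite{Olsson} and Porta--Yu \cite{PY}. Formal GAGA
for good moduli spaces is due to Geraschenko--Zureick-Brown \cite{GZB} and
Alper--Hall--Rydh \cite{AHR}.

\subsection{Axiomatic results}
Hall \cite[Thm.~A]{Hall} answers both questions positively when $X$ is a proper
scheme and $c$ is a morphism of locally ringed $G$-spaces with the following
properties.
\begin{enumerate}[label=(H\arabic*)]
\item The sheaf $\Orb_\cX$ is coherent.
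\item The total cohomology $\bigoplus_i\HH^i(\cX,M)$ of each coherent sheaf $M$
  is finitely generated over $R$.
\item Exactly one point of $\cX$ lies over each closed point of $X$.
\item These points detect the vanishing of coherent sheaves.
\item At these points $c$ is flat, and its fibre is the residue field.
\end{enumerate}
Neeman \cite{Neeman} develops Hall's idea by means of representability
theorems, which again need finiteness in every degree. The abstract GAGA
theorem of Clausen--Scholze \cite[Thm.~6.10]{CS} (see also \cite{Wang}) is of a
different type: it concerns analytifications built by a specific construction.

\subsection{The criterion}
We replace (H1)--(H5) by weaker conditions that are necessary as well as
sufficient, and we allow $X$ to be a stack, possibly with infinite stabilizers.
Stacks are left to future work in \cite{Hall}.

Morphisms $c\colon\cX\to X$ are defined in \S\ref{S:adjoints}. If $Z\to X$ is
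finite, $\cX_Z$ denotes the topos $\cX$ with the sheaf of rings $c^*\Orb_Z$. An
\emph{orbit closure} is the reduced closure in $X$ of a point $\spec k\to X$,
where $k$ is a field that is finite as an $R$-module. If $X$ is proper, the
orbit closures are just the reduced closed points.

\begin{maintheorem}\label{MT:A}
  Let $X$ be an algebraic stack with affine diagonal and of finite type over a
  noetherian ring $R$. Suppose that $X$ is proper over $R$, or has a good
  moduli space that is proper over $R$. Let $c\colon\cX\to X$ be a morphism
  from a ringed topos. Then $c^*$ restricts to an equivalence
  $\COH(X)\simeq\COH(\cX)$ if and only if
  \begin{enumerate}
  \item\label{A:coh} $\Orb_\cX$ is coherent;
  \item\label{A:fin} $\HH^0(\cX,M)$ and $\HH^1(\cX,M)$ are finitely generated
    $R$-modules for all $M\in\COH(\cX)$;
  \item\label{A:pts} $\COH(Z)\to\COH(\cX_Z)$ is an equivalence for every orbit
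    closure $Z\subseteq X$; and
  \item\label{A:dom} $J\Orb_\cX\neq0$ for every non-zero coherent ideal
    $J\subseteq\Orb_X$.
  \end{enumerate}
  Suppose that these hold, and let $r\geq1$. Then \eqref{eq:comparison} is
  bijective for all $i\leq r$ and $E\in\COH(X)$ if and only if this is so for
  the coherent sheaves on orbit closures, and $\HH^i(\cX,M)$ is finitely
  generated for all $i\leq r$ and $M\in\COH(\cX)$.
\end{maintheorem}

\begin{remark}
  Let $X$ be a proper scheme. Then \eqref{A:pts} says that the coherent sheaves
  on the fibre over a closed point $x$ are the finite-dimensional
  $\kappa(x)$-vector spaces. Under (H1)--(H5) this fibre is a point with ring
  $\kappa(x)$, as in \cite[\S2]{Hall}, and \eqref{A:dom} holds because flat
  local homomorphisms are injective. So Theorem \ref{MT:A} contains Hall's
  theorem. It dispenses with flatness, with (H4), with the boundedness of
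  cohomology and, for the equivalence, with any condition on $\HH^i$ for
  $i\geq2$. If $X$ is reduced and $R$ is Jacobson, then orbit closures are
  dense, so \eqref{A:dom} follows from \eqref{A:pts}.
\end{remark}

When $X$ is proper, the closed fibres need not be points. It is enough that
they satisfy a weak form of Cartan's Theorems A and B. The algebraic model of
$\cX$ is then part of the conclusion.

\begin{maintheorem}\label{MT:B}
  Let $X$ be a proper algebraic stack with finite diagonal over a noetherian
  ring $R$. Let $c\colon\cX\to X$ be a morphism from a ringed topos and let
  $r\geq1$. Assume that
  \begin{enumerate}
  \item $\Orb_\cX$ is coherent;
  \item $\HH^i(\cX,M)$ is finitely generated over $R$ for all $i\leq r$ and
    $M\in\COH(\cX)$; and
  \item\label{B:pts} every closed point of $X$ is the image of a finite
    morphism $\spec k\to X$, with $k$ a field, such that each non-zero coherent
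    sheaf on $\cX_{\spec k}$ has $\HH^0\neq0$ and $\HH^i=0$ for $1\leq i\leq r$.
  \end{enumerate}
  Then there is a finite morphism $Y\to X$ such that $c^*$ is the composite of
  the pullback to $Y$ with an equivalence $\COH(Y)\simeq\COH(\cX)$. This
  equivalence preserves $\HH^i$ for $i\leq r$.
\end{maintheorem}

The examples of \S\ref{S:applications} show that neither half of Theorem
\ref{MT:A}\eqref{A:fin} can be omitted, that an equivalence need not preserve
$\HH^2$, and that closed points cannot replace orbit closures, even for
$[\mathbf{A}^1/\mathbf{G}_m]$. We do not treat the non-noetherian results of
\cite{Hall}, or stacks whose diagonal is not affine.

The idea of studying the right adjoint of $c^*$ is Hall's. We construct it,
together with higher direct images, at the level of abelian categories
(\S\ref{S:adjoints}), and argue by noetherian induction. The lack of flatness
is handled in \S\ref{S:finiteness}. For proper stacks (\S\ref{S:proper}), the
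inductive step adapts Serre's argument that $\HH^1$ stabilizes under twisting
\cite{GAGA}, and no earlier GAGA theorem is used. For infinite stabilizers
(\S\ref{S:gaga}) we use formal GAGA as a substitute for properness, a point of
view due to Halpern-Leistner and Preygel \cite{HLP}. Two auxiliary lemmas are
proved in Appendix \ref{S:appendix}.

\section{Adjoints}\label{S:adjoints}
Let $X$ be an algebraic stack with affine diagonal and of finite type over a
noetherian ring $R$. Ideals of $\Orb_X$ are coherent, and a \emph{finite}
$R$-module is a finitely generated one.

\begin{definition}\label{D:morphism}
  A \emph{morphism} $c\colon\cX\to X$ from a ringed topos is a symmetric
  monoidal functor $c^*\colon\QCOH(X)\to\mathsf{Mod}(\Orb_\cX)$ with the
  following property. There are a flat morphism $\spec B\to X$, an object
  $\cT$ covering the final object of $\cX$, a ring homomorphism
  $B\to\Orb_\cX(\cT)$, and isomorphisms
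  $c^*E|_\cT\simeq E(B)\otimes_B\Orb_\cT$, natural in $E$.
\end{definition}

Here $E(B)$ is the module of sections of the pullback of $E$. A morphism of
ringed topoi to the Zariski topos of a scheme, the \'etale topos of a
Deligne--Mumford stack, or the lisse-\'etale or fppf topos of a stack gives a
morphism in this sense: take for $\cT$ the inverse image of an affine cover.

\begin{setup}\label{setup}
  Let $c\colon\cX\to X$ be a morphism and let $r\geq1$. We assume that
  $\Orb_\cX$ is coherent, that $\HH^i(\cX,M)$ is finite for $i\leq r$ and
  $M\in\COH(\cX)$, and that
  \begin{itemize}
  \item[(P1)] $\HH^i(X,E)$ is finite for all $i$ and all $E\in\COH(X)$.
  \end{itemize}
\end{setup}

This setup is in force until the end of \S\ref{S:gaga}. It passes to
$\cX_Z\to Z$ for closed $Z\subseteq X$. Condition (P1) holds if $X$ is proper
\cite[Thm.~1.2]{Olsson}. Put $\cB=\COH(\cX)$. By the local-to-global spectral
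sequence, $\Hom$ and $\Ext^1$ are finite both in $\cB$ and in $\COH(X)$.

Let $\cC=\mathrm{Ind}(\cB)$. This is a Grothendieck abelian category, with a
tensor product that preserves colimits in each variable and has unit
$\one=\Orb_\cX$. Its short exact sequences are filtered colimits of those of
$\cB$ \cite[\S8.6]{KS}. So cohomology extends to a $\delta$-functor $\HH^i$ on
$\cC$ that preserves filtered colimits, with $\HH^0=\Hom(\one,-)$. Likewise
$c^*|_{\COH(X)}$ extends to a colimit-preserving symmetric monoidal functor
\[
  F\colon\QCOH(X)=\mathrm{Ind}(\COH(X))\to\cC.
\]
We write $E\otimes M$ for $FE\otimes M$. An ideal $J$ \emph{kills} $M$ if
$J\otimes M\to M$ is zero.

A morphism $w\colon W=\spec B\to X$ is affine. Let $\cC_W$ be the category of
$F(w_*\Orb_W)$-modules in $\cC$, and put $M_W=w_*\Orb_W\otimes M$. The abelian
category $\cC_W$ is $B$-linear. For a $B$-module $N$ and $L\in\cC_W$, we define
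$N\otimes_BL$ and $\Tor^B_i(N,L)$ in $\cC_W$ by a free resolution of $N$. Then
$N\otimes_BM_W=w_*N\otimes M$, and so $(E\otimes M)_W=E(B)\otimes_BM_W$. There
are natural maps
\begin{equation}\label{eq:lazard}
  N\otimes_B\HH^i(L)\to\HH^i(N\otimes_BL).
\end{equation}
They are bijective if $N$ is flat, since $N$ is then a filtered colimit of
finite free modules.

Fix a faithfully flat morphism of finite type $u\colon U=\spec A\to X$. If $X$
has finite diagonal, we take $u$ to be quasi-finite \cite[Tag 06MF]{Stacks}.
Put $\Lambda=u_*\Orb_U$, and let $U_\bullet$ be the \v{C}ech nerve of $u$,
which consists of affine schemes. By \eqref{eq:lazard}, the modules
$\HH^i(M_{U_p})$ form a descent datum. They define a quasi-coherent sheaf
$G^iM$ on $X$ with
\[
  (G^iM)(A)=\HH^i(M_U).
\]
By Lemma \ref{L:flat}, the functor $M\mapsto M_U$ is exact. So the $G^i$ form a
$\delta$-functor $\cC\to\QCOH(X)$ that preserves filtered colimits. The maps
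\eqref{eq:lazard} descend to associative maps
$E\otimes G^iM\to G^i(E\otimes M)$, which are isomorphisms for flat $E$. In
particular, if $\Sigma$ is a quasi-coherent algebra, then the $G^i$ form a
$\delta$-functor from $F\Sigma$-modules to $\Sigma$-modules. The functor
$G=G^0$ is lax symmetric monoidal. For a closed substack $Z$ we use the cover
$U\times_XZ$. Then $G^iM$, for $M\in\COH(\cX_Z)$, is the same whether computed
on $Z$ or on $X$.

\begin{lemma}\label{L:adjoint}
  The functor $G$ is right adjoint to $F$. For $M\in\cC$, the map $M\to M_U$ is
  injective and there is a spectral sequence
  $\HH^p(X,G^qM)\Rightarrow\HH^{p+q}(M)$. If $M\in\cB$, $i\leq r$, and $G^qM$
  is coherent for all $q<i$, then $\HH^0(X,G^iM)$ is finite.
\end{lemma}
\begin{proof}
  The complex $0\to\Orb_X\to\Lambda\to\Lambda^{\otimes2}\to\cdots$ becomes
  split exact on $U$, so it is exact with flat sheaves of cocycles. By Lemma
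  \ref{L:flat}, $M\to M_{U_\bullet}$ is a resolution. Applying $\HH^*$ to its
  short exact sequences gives an exact couple, and hence a spectral sequence.
  Its $E_1$-page consists of the \v{C}ech complexes of the $G^qM$. This proves
  the second assertion, and the third follows from (P1). Finally, writing
  $U_p=\spec A_p$, we have
  \[
    \Hom_\cC(FE,M_{U_p})=\Hom_{\cC_{U_p}}(E(A_p)\otimes_{A_p}\one_{U_p},M_{U_p})
    =\Hom_{A_p}(E(A_p),\HH^0(M_{U_p})).
  \]
  Taking equalizers for $p=0,1$ gives $\Hom(FE,M)=\Hom(E,GM)$.
\end{proof}

Call $T\in\QCOH(X)$ \emph{small} if $\Hom(E,T)$ is finite for all coherent $E$.
By adjunction, $GM$ is small for $M\in\cB$. Smallness passes to subsheaves and
to quotients by coherent subsheaves.

\begin{definition}
  An object $M\in\cB$ is \emph{good} if $GM$ is coherent, $G^iM=0$ for
  $1\leq i\leq r$, and $GM\neq0$ unless $M=0$.
\end{definition}

An extension of good objects is good. Our aim is to show that all objects are
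good.

\begin{lemma}\label{L:good}
  Let $J$ be an ideal, possibly zero, such that every object of $\cB$ killed by
  $J$ is good. Let $M\in\cC$ and $L\in\cC_U$ be killed by $J$.
  \begin{enumerate}
  \item\label{good:M} $G^iM=0$ for $1\leq i\leq r$, and $FGM\to M$ is
    surjective.
  \item\label{good:L} $\HH^i(L)=0$ for $1\leq i\leq r$, and $\HH^0(L)\neq0$
    unless $L=0$.
  \item\label{good:proj} $E\otimes GM\to G(E\otimes M)$ is an isomorphism for
    all $E\in\QCOH(X)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The object $M=(\Orb_X/J)\otimes M$ is a filtered colimit of objects of $\cB$
  killed by $J$. So in \eqref{good:M} we may take $M\in\cB$. The functor $G$ is
  exact on such objects and $GFGM\to GM$ is split surjective. Hence the
  cokernel of $FGM\to M$ is sent to zero by $G$, and is zero.

  For \eqref{good:L}, the object $L$ is a retract in $\cC$ of $L_U$, and
  $\HH^i(L_U)=(G^iL)(A)=0$. Moreover $L$ is a quotient in $\cC_U$ of $L_U$,
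  hence of $(FGL)_U$, hence of a direct sum of copies of $\one_U$. As
  $\HH^0(L)=\Hom_{\cC_U}(\one_U,L)$, this proves \eqref{good:L}.

  Thus $\HH^0$ is exact on the objects of $\cC_U$ killed by $J$. It preserves
  direct sums, so it commutes with $E(A)\otimes_A-$ on them. This is
  \eqref{good:proj}.
\end{proof}

\begin{proposition}\label{P:equivalence}
  Suppose that every object of $\cB$ is good. Put $\cA=G\one$ and
  $Y=\spec_X\cA$. Then $Y\to X$ is finite and $G$ induces an equivalence
  $\cB\simeq\COH(Y)$, whose inverse sends $\cA\otimes E$ to $FE$. Moreover
  $\HH^i(X,GM)\simeq\HH^i(M)$ for $i\leq r$.
\end{proposition}
\begin{proof}
  The functor $G\colon\cB\to\COH(Y)$ is exact and has the left adjoint
  $N\mapsto FN\otimes_{F\cA}\one$. By Lemma \ref{L:good}\eqref{good:proj}, the
  unit is an isomorphism at $\cA\otimes E$ for $E\in\COH(X)$. Every coherent
  $\cA$-module is the cokernel of a map between such modules, so the unit is an
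  isomorphism. Since $G$ reflects isomorphisms, so is the counit. The last
  claim follows from Lemma \ref{L:adjoint}.
\end{proof}

\begin{lemma}\label{L:surjective}
  Let $J$ be as in Lemma \ref{L:good}. Suppose that $\COH(Z)\to\COH(\cX_Z)$ is
  an equivalence for every reduced closed point $Z$. If $E\in\QCOH(X)$ and
  $FE\to N$ is a surjection onto an object killed by $J$, then $E\to GN$ is
  surjective.
\end{lemma}
\begin{proof}
  If $\mathfrak m\supseteq J$ is the ideal of a reduced closed point, then
  $(\Orb_X/\mathfrak m)\otimes GF(\Orb_X/J)=GF(\Orb_X/\mathfrak m)
  =\Orb_X/\mathfrak m$. By Nakayama's Lemma, $\Orb_X\to GF(\Orb_X/J)$ is
  surjective. By Lemma \ref{L:good}, both maps
  $E\to E\otimes GF(\Orb_X/J)=GF(E/JE)\to GN$ are surjective.
\end{proof}

Suppose now that $c^*\colon\COH(X)\to\cB$ is an equivalence, so that $F$ is
exact. The embeddings $E\subseteq\Lambda\otimes E$ show that $\HH^*(X,-)$ is a
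universal $\delta$-functor on $\QCOH(X)$. The comparison map
\eqref{eq:comparison} is the unique morphism of $\delta$-functors
$\HH^*(X,-)\to\HH^*(F-)$ that is the obvious map in degree $0$.

\begin{lemma}\label{L:comparison}
  If $c^*\colon\COH(X)\to\cB$ is an equivalence, then $G$ is inverse to $F$ and
  $G^1=0$. Every object of $\cB$ is then good if and only if
  \eqref{eq:comparison} is bijective for all $i\leq r$ and $E\in\COH(X)$.
\end{lemma}
\begin{proof}
  We have $(G^iFE)(A)=\HH^i(F(\Lambda\otimes E))$, while
  $\HH^i(X,\Lambda\otimes E)=0$ for $i>0$. The equivalence preserves
  $\HH^1=\Ext^1(\Orb,-)$, and cohomology on both sides preserves filtered
  colimits. So $G^1=0$. In the same way, $G^i=0$ if $i\geq1$ and
  \eqref{eq:comparison} is bijective in degree $i$. The converse follows by
  dimension shifting along $E\subseteq\Lambda\otimes E$.
\end{proof}

If $X$ is integral, an object of $\cC$ or of $\QCOH(X)$ is \emph{torsion} if it
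is killed by a non-zero ideal. Torsion objects are closed under subquotients
and extensions.

\begin{lemma}\label{L:devissage}
  Suppose that, for each integral closed substack $Z\subseteq X$, all objects
  of $\COH(\cX_Z)$ are good provided that the torsion ones are. Then all
  objects of $\cB$ are good.
\end{lemma}
\begin{proof}
  By noetherian induction, we may assume that every object killed by a non-zero
  ideal is good. If $X$ is empty or integral, we are done. Otherwise there are
  non-zero ideals with $JJ'=0$. Then $M\in\cB$ is an extension of the good
  objects $M/JM$ and $JM$.
\end{proof}

\section{A finiteness result}\label{S:finiteness}
In this section $X$ is integral and all torsion objects of $\cB$ are good. By
Lemma \ref{L:good}\eqref{good:M}, if a morphism $\alpha$ in $\cC$ has torsion
kernel, then
\begin{equation}\label{eq:coker}
  \coker(G\alpha)\subseteq G(\coker\alpha).
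\end{equation}
The next lemma takes the place of flatness.

\begin{lemma}\label{L:tor}
  Let $\Sigma$ be a quasi-coherent $\Orb_X$-algebra of finite type. Let
  $\iota\colon D'\to D$ be an injection of quasi-coherent $\Sigma$-modules whose
  cokernel is finitely generated and killed by a non-zero ideal
  $I\subseteq\Orb_X$. Let $M\in\cB$, and let $K$ and $C$ be the kernel and
  cokernel of $\iota\otimes M$. Then $K$ and $C$ are killed by $I$, and $GK$ and
  $GC$ are finitely generated $\Sigma$-modules.
\end{lemma}
\begin{proof}
  We have $C=(D/D')\otimes(M/IM)$, so $GC=(D/D')\otimes G(M/IM)$ is finitely
  generated.

  Put $N=(D/D')(A)$ and $\bar A=A/I(A)$. Then $K_U$ is a quotient of
  $\Tor_1^A(N,M_U)$, compatibly with the action of $\Sigma(A)$. In particular,
  $I$ kills $K\subseteq K_U$. Writing $N$ as a quotient of a free
  $\bar A$-module gives an exact sequence, natural in $N$,
  \[
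    N\otimes_{\bar A}\Tor_1^A(\bar A,M_U)\to\Tor_1^A(N,M_U)\to
    \Tor_1^{\bar A}(N,(M/IM)_U)\to0.
  \]
  Here $\Tor_1^A(\bar A,M_U)=(M_1)_U$, where $M_1=\ker(I\otimes M\to M)$ lies in
  $\cB$ and is killed by $I$. By Lemma \ref{L:good}\eqref{good:L}, applying
  $\HH^0$ gives an exact sequence
  \[
    N\otimes_{\bar A}(GM_1)(A)\to\HH^0(\Tor_1^A(N,M_U))\to
    \Tor_1^{\bar A}(N,G(M/IM)(A)).
  \]
  The sheaves $GM_1$ and $G(M/IM)$ are coherent, so the outer terms are
  finitely generated over the noetherian ring $\Sigma(A)$. So is the middle
  term, and so is its quotient $(GK)(A)$.
\end{proof}

Now let $S=\bigoplus_{n\geq0}S_n$ be a graded $\Orb_X$-algebra of finite type
with coherent components, and let $s\in\HH^0(X,S_1)$. Assume that
$s\colon S\to S_{\geq1}$ is injective, with cokernel killed by a non-zero ideal
$I$. For a graded module $T=\bigoplus_{n\geq0}T_n$, define graded modules
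\[
  K(T)_n=\ker(s\colon T_n\to T_{n+1}),\qquad
  C(T)_n=\coker(s\colon T_n\to T_{n+1})\qquad(n\geq0).
\]
A quasi-coherent graded $S$-module $T$ is \emph{$s$-finite} if $K(T)$ and
$C(T)$ are finitely generated. A graded $FS$-module $M_\bullet$ with components
in $\cB$ is \emph{$s$-finite} if $K(M_\bullet)$ and $C(M_\bullet)$ are killed by
$I$ and their images under $G$ are finitely generated. By Lemma \ref{L:tor},
$S\otimes M$ is $s$-finite for all $M\in\cB$.

\begin{remark}\label{R:reduction}
  Let $T$ be quasi-coherent and $s$-finite. If one $T_n$ is coherent, then all
  are. There is a finitely generated graded submodule $N\subseteq T$ with
  $C(T/N)=0$, and $K(T/N)$ is finitely generated by the Snake Lemma. By (P1),
  smallness of $T_n$ and finiteness of $\HH^0(X,T_n)$ both pass to $T_n/N_n$.
\end{remark}

In \S\ref{S:proper} and \S\ref{S:gaga} we construct pairs $(S,s)$ with the
following property.
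\begin{itemize}
\item[$(*)$] If an $s$-finite quasi-coherent module is $s$-power torsion and
  has small components, then it has coherent components.
\end{itemize}

\begin{proposition}\label{P:bounded}
  Assume $(*)$ and let $M_\bullet$ be $s$-finite. For each $n$, the chain
  $Z_n^k=\ker(s^k\colon M_n\to M_{n+k})$ stabilizes. The objects
  $M'_n=M_n/\bigcup_kZ_n^k$ therefore lie in $\cB$, and form an $s$-finite
  module with $K(M'_\bullet)=0$.
\end{proposition}
\begin{proof}
  The $Z_n=\bigcup_kZ_n^k$ form a graded submodule of $M_\bullet$ in $\cC$, and
  $s$ is injective on the quotient. So $K(Z_\bullet)=K(M_\bullet)$ and
  $C(Z_\bullet)\subseteq C(M_\bullet)$. By \eqref{eq:coker}, $GZ_\bullet$ is
  $s$-finite. It is $s$-power torsion, and $GZ_n\subseteq GM_n$ is small. By
  $(*)$, $GZ_n$ is coherent, so the chain $GZ_n^k$ stabilizes. The $Z_n^k$ are
  torsion objects of $\cB$, because $Z_n^{k+1}/Z_n^k$ embeds in
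  $K(M_\bullet)_{n+k}$. Since $G$ is exact and faithful on such objects, the
  chain $Z_n^k$ stabilizes. Finally, $C(M'_\bullet)$ is a quotient of
  $C(M_\bullet)$.
\end{proof}

\section{Proper stacks}\label{S:proper}
Let $X$ be integral and proper over $R$, with more than one point. By Olsson's
form of Chow's Lemma \cite[Thm.~1.1]{Olsson}, there is a proper surjection
$p\colon P\to X$ from a projective $R$-scheme. Replace $P$ by a minimal closed
subscheme that surjects onto $X$. Then $P$ is integral, and $p(W)\neq X$ for
every closed $W\subsetneq P$. Choose a very ample line bundle $\mathcal L$ on
$P$ with a non-zero section $s$ that vanishes somewhere. Put
$S_n=p_*\mathcal L^n$.

The pair $(S,s)$ is as in \S\ref{S:finiteness}, with
$I=\ker(\Orb_X\to p_*\Orb_{\{s=0\}})$. The colimit of the $S_n$ along $s$ is
$v_*\Orb_V$, where $V=\{s\neq0\}$ is affine and $v=p|_V$. Let $N$ be a finitely
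generated graded $S$-module, with associated coherent sheaf $\tilde N$ on $P$.
Since $\mathcal L$ is $p$-ample, we have
$N_n\simeq\mathsf{R}p_*(\tilde N\otimes\mathcal L^n)$ for $n\gg0$. Since
$\mathcal L$ is ample, it follows that for $n\gg0$
\begin{equation}\label{eq:ample}
  \HH^1(X,N_n)=0,\quad\text{and}\quad \HH^0(X,N_n)\neq0\text{ unless }N_n=0.
\end{equation}

\begin{lemma}\label{L:serre}
  Let $T$ be an $s$-finite quasi-coherent graded $S$-module such that every
  $\HH^0(X,T_n)$ is finite. Then every $T_n$ is coherent. In particular, $(*)$
  holds.
\end{lemma}
\begin{proof}
  By Remark \ref{R:reduction}, we may assume that $C(T)=0$. Put
  $Q_n=\ker(T_0\to T_n)$. There are exact sequences
  \[
    0\to Q_n\to Q_{n+1}\to K(T)_n\to0,
  \]
  so the $Q_n$ are coherent. The submodules $\HH^0(X,Q_n)$ of $\HH^0(X,T_0)$
  stabilize. By \eqref{eq:ample}, the maps $\HH^1(X,Q_n)\to\HH^1(X,Q_{n+1})$
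  are eventually surjective. These modules are finite, so the maps are
  eventually bijective. Hence $\HH^0(X,K(T)_n)=0$ for $n\gg0$, and then
  $K(T)_n=0$ for $n\gg0$ by \eqref{eq:ample}.

  For large $n$, the sheaf $T_n\simeq\varinjlim_mT_m$ is thus a
  $v_*\Orb_V$-module. It is the direct image of the $\Orb(V)$-module
  $N=\HH^0(X,T_n)$, which is finite over $R$. So $N$ is a coherent sheaf on
  $W=\spec(\Orb(V)/\mathrm{Ann}\,N)$, and $W$ is finite over $R$. As $X$ has
  finite diagonal, $W\to X$ is finite. Hence $T_n$ is coherent.
\end{proof}

\begin{proposition}\label{P:proper}
  Let $X$ be integral and proper over $R$, with more than one point. If all
  torsion objects of $\cB$ are good, then all objects of $\cB$ are good.
\end{proposition}
\begin{proof}
  For $M\in\cB$, let $M'_\bullet$ be the quotient of $S\otimes M$ given by
  Proposition \ref{P:bounded}. The kernel of $M\to S_0\otimes M$ is killed by
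  the image of the map $S_0^\vee\to\Orb_X$ that evaluates at $1$. This ideal is
  non-zero, since $S_0$ is generically a non-zero locally free algebra. Hence
  $N=\ker(M\to M_0')$ is torsion.

  \emph{Step 1: $G^iM$ is coherent for $i\leq r$.} Apply $G^*$ to the sequences
  \[
    0\to M'_n\to M'_{n+1}\to C(M'_\bullet)_n\to0.
  \]
  The module $G^qC(M'_\bullet)$ is finitely generated for $q=0$ and is zero for
  $1\leq q\leq r$. So $G^iM'_\bullet$ is $s$-finite for $i\leq r$. Suppose by
  induction that $G^q$ sends $\cB$ to $\COH(X)$ for all $q<i$. Then
  $\HH^0(X,G^iM'_n)$ is finite by Lemma \ref{L:adjoint}, so $G^iM'_0$ is
  coherent by Lemma \ref{L:serre}. With $G^{-1}=0$, the exact sequences
  \[
    G^{i-1}(\coker(M\to M_0'))\to G^i(M/N)\to G^iM'_0,\qquad
    G^iN\to G^iM\to G^i(M/N)
  \]
  show that $G^iM$ is coherent.

  \emph{Step 2: $G^iM=0$ for $1\leq i\leq r$.} Let $E$ be the torsion subsheaf
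  of $GM$, and let $M_1$ be the image of $FE\to M$. Then $M_1$ is torsion and
  $GM_1=E$. So $G(M/M_1)=GM/E$ and $G^iM\subseteq G^i(M/M_1)$. We may therefore
  assume that $GM$ has no non-zero torsion subsheaf.

  Let $\mathfrak p\subseteq A$ be a prime over a closed point of $X$. As $u$ is
  quasi-finite, finitely many primes lie over the generic point of $X$. None of
  them contains $\mathfrak p$, because the generic point is not closed. Choose
  $a\in\mathfrak p$ outside all of them. Then $J=\ker(\Orb_X\to u_*(A/aA))$ is
  non-zero, and it kills the kernel and the cokernel of $a\colon M_U\to M_U$.
  No non-zero element of $\HH^0(M_U)=(GM)(A)$ is killed by $J(A)$. By Lemma
  \ref{L:good}\eqref{good:L}, the kernel of $a$ is zero and its cokernel has
  $\HH^i=0$. So $a$ is surjective on the finite $A$-module $(G^iM)(A)$, which
  therefore vanishes at $\mathfrak p$. The support of $G^iM$ contains no closed
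  point, and so is empty.

  \emph{Step 3: $GM=0$ implies $M=0$.} By Step 2, $G$ is exact, so $M$ has no
  non-zero torsion subquotient in $\cB$. Thus $N=0$ and $M/IM=0$. It follows
  that $s$ is bijective on $M'_\bullet$, so $M'_0$ is an $F(v_*\Orb_V)$-module.
  Let $W\subseteq V$ be defined by the kernel of $\Orb(V)\to\End(M'_0)$. Then
  $W$ is finite over $R$, and hence closed in $P$. As $V\neq P$, we get
  $p(W)\neq X$. So $M'_0$ is killed by the non-zero ideal
  $\ker(\Orb_X\to v_*\Orb_W)$. Its subobject $M$ is then torsion, and so zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:B}]
  By Proposition \ref{P:equivalence}, it suffices to prove that every $M\in\cB$
  is good. By Lemma \ref{L:devissage} and Proposition \ref{P:proper}, we may
  assume that $X$ is reduced and has a single point. The morphism
  $\spec k\to X$ of \eqref{B:pts} is then faithfully flat, by generic flatness.
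  Put $W=\spec k\times_XU$. By \eqref{eq:lazard},
  \[
    \Orb(W)\otimes_A(G^iM)(A)\simeq\HH^i(M_W)\simeq
    \Orb(W)\otimes_k\HH^i(M_{\spec k}).
  \]
  Now $M_{\spec k}$ is a coherent sheaf on $\cX_{\spec k}$, and it contains $M$
  by Lemma \ref{L:flat}. The space $\HH^0(M_{\spec k})$ is finite over $R$, and
  hence over $k$. So $M$ is good by \eqref{B:pts} and faithfully flat descent.
\end{proof}

\section{GAGA}\label{S:gaga}
When stabilizers are infinite, we replace the projective cover by a single
rational function. Ampleness is replaced by the following property of $X$.
\begin{itemize}
\item[(P2)] Let $t$ be a surjective endomorphism, with coherent kernel, of a
  quasi-coherent sheaf. Then there are a coherent sheaf $E$ and maps
  $\phi_k\colon E\to\ker t^k$, for $k\geq1$, such that $t\phi_{k+1}=\phi_k$ and
  $\phi_1$ is surjective.
\end{itemize}
This passes to closed substacks. By Lemma \ref{L:gms}, stacks with a proper
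good moduli space satisfy (P1) and (P2). Note that (P1) forces every reduced
closed point $Z$ to be an orbit closure, since $Z$ is of finite type over the
field $\HH^0(Z,\Orb_Z)$, which is finite over $R$.

Suppose that $X$ is integral, satisfies (P2), and is not an orbit closure. Let
$\cK=\varinjlim j_*\Orb_{X^\circ}$, where $j\colon X^\circ\subseteq X$ runs over
the dense open substacks. Let $\kappa$ be the field $\HH^0(X,\cK)$. Some
$X^\circ$ is a gerbe over an integral affine scheme of finite type over $R$
\cite[Tag 06RC]{Stacks}. If $\kappa$ were integral over $R$, this scheme would
be the spectrum of a field finite over $R$, and $X$ would be an orbit closure.
So we may choose $f\in\kappa$ that is not integral over $R$. Put
\[
  S_n=\Orb_X+f\Orb_X+\dots+f^n\Orb_X\subseteq\cK,
\]
and let $s$ and $s'$ be the sections $1$ and $f$ of $S_1$. Then $S$ is a
quotient of $\Orb_X[s,s']$, and $\varinjlim S_n=\Orb_X[f]$. The pair $(S,s)$ is
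as in \S\ref{S:finiteness}, with $I=\mathrm{Ann}(S_1/S_0)$. If $g$ is a monic
polynomial over $R$, then $g(f)\neq0$. So $g(f)$ is injective on $\Orb_X[f]$,
and its cokernel is coherent and torsion.

\begin{lemma}\label{L:pencil}
  \leavevmode
  \begin{enumerate}
  \item\label{pencil:t} A surjective endomorphism $t$ of a small sheaf $Q$ is
    injective if its kernel is coherent.
  \item\label{pencil:s} If $T$ is an $s$-finite quasi-coherent module with
    small components and $C(T)=0$, then $K(T)_n=0$ for $n\gg0$.
  \end{enumerate}
  In particular, $(*)$ holds.
\end{lemma}
\begin{proof}
  For \eqref{pencil:t}, take $E$ and $\phi_k$ as in (P2). If $\ker t\neq0$,
  then $t^{k-1}\phi_k=\phi_1\neq0$. So the submodules $\Hom(E,\ker t^k)$ of the
  finite module $\Hom(E,Q)$ increase strictly, which is absurd.

  For \eqref{pencil:s}, we may replace $T$ by its $s$-power torsion submodule.
  As $K(T)$ is finitely generated over $\Orb_X[s']$, the map
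  $s'\colon K(T)_n\to K(T)_{n+1}$ is bijective for $n\gg0$. The kernels of the
  powers of $s$ filter $T_n$ exhaustively, with graded pieces $K(T)_{n+k}$. So
  $s'\colon T_n\to T_{n+1}$ is bijective for $n\gg0$. Now apply
  \eqref{pencil:t} to the endomorphism $s'^{-1}s$ of $T_n$. Property $(*)$
  follows from \eqref{pencil:s} and Remark \ref{R:reduction}.
\end{proof}

\begin{proposition}\label{P:pencil}
  Let $X$ be integral, satisfy \textup{(P2)}, and not be an orbit closure.
  Suppose that $\COH(Z)\to\COH(\cX_Z)$ is an equivalence for every reduced
  closed point $Z$. If all torsion objects of $\cB$ are good, then all objects
  of $\cB$ are good.
\end{proposition}
\begin{proof}
  Call an object of $\cB$ \emph{generated} if it is a quotient of $FE$ for some
  coherent $E$.

  \emph{Step 1: every $M\in\cB$ has a generated subobject with torsion
  quotient.} Let $M'_\bullet$ be the quotient of $S\otimes M$ given by
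  Proposition \ref{P:bounded}. Via $s$, the $M'_n$ form an increasing chain.
  The element $f$ acts on its union $M'_\infty$. Since $GC(M'_\bullet)$ is
  finitely generated over $\Orb_X[s']$, there is an $m$ such that
  $f\colon M'_{n+1}/M'_n\to M'_{n+2}/M'_{n+1}$ is an isomorphism for all
  $n\geq m$. So we may define
  \[
    t\colon M'_\infty/M'_m\twoheadrightarrow M'_\infty/M'_{m+1}
    \xrightarrow{f^{-1}}M'_\infty/M'_m.
  \]
  This map is surjective, and $\ker t^k=M'_{m+k}/M'_m$ is torsion. Hence $Gt$
  is surjective with coherent kernel. By (P2), adjunction and Lemma
  \ref{L:good}\eqref{good:M}, there are a coherent $E$ and maps
  $\phi_k\colon FE\to M'_{m+k}/M'_m$ with $t\phi_{k+1}=\phi_k$ and $\phi_1$
  surjective.

  The obstruction to lifting $\phi_k$ to $M'_{m+k}$ is an element $o_k$ of the
  finite module $\Ext^1(FE,M'_m)$. So there is a relation
  $o_k=\sum_{j<k}a_jo_j$ with $a_j\in R$. Put $e=m+k$. Then
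  $\phi=\phi_k-\sum_{j<k}a_j\phi_j$ lifts to $\psi\colon FE\to M'_e$. As
  $t^{k-1}\phi=\phi_1$, the map $\psi$ induces a surjection onto
  $M'_e/M'_{e-1}$.

  Let $N_\bullet$ and $L_\bullet$ be the image and cokernel of the map
  $S\otimes FE\to M'_{e+\bullet}$ defined by $\psi$. By the choice of $m$, we
  have $C(L_\bullet)=0$. By the Snake Lemma, $K(L_\bullet)$ embeds in
  $C(N_\bullet)$, which is a quotient of $C(S\otimes FE)$. So $L_\bullet$ is
  $s$-finite. By Proposition \ref{P:bounded}, the kernels of the surjections
  $L_0\to L_n$ stabilize. Thus, for large $n$, the object $L_n$ is the colimit
  of $L_\bullet$, and is a module over $F(\Orb_X[f])$. As $\End(L_n)$ is finite,
  $g(f)$ acts as zero for some monic $g$. So $L_n$ is killed by the annihilator
  of $\Orb_X[f]/g(f)$, and is torsion.

  Put $E_1=S_n\otimes E$. We have found a map $FE_1\to M'_{e+n}$ with torsion
  cokernel. The map $\beta\colon M\to M'_{e+n}$ has torsion kernel and
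  cokernel, so $\coker(G\beta)$ is killed by some $J\neq0$ by \eqref{eq:coker}.
  Choose a coherent subsheaf $E_2$ of $E_1\times_{GM'_{e+n}}GM$ whose image in
  $E_1$ contains $JE_1$. Then $FE_2\to M$ has torsion cokernel.

  It now suffices to prove that every generated $M$ is good. By adjunction,
  $GM\neq0$ for such $M$ unless $M=0$.

  \emph{Step 2: $GM$ is coherent for all $M\in\cB$.} By Step 1, we may assume
  that there is a surjection $FE\to M$ with $E$ coherent. For $D\in\QCOH(X)$
  put
  \[
    T(D)=\coker\bigl(D\otimes E\to G(D\otimes M)\bigr).
  \]
  This functor preserves filtered colimits and sends coherent sheaves to small
  ones. Let $\iota\colon D'\to D$, $\Sigma$, $K$ and $C$ be as in Lemma
  \ref{L:tor}. By Lemma \ref{L:surjective}, $D\otimes E\to GC$ is surjective, so
  $T(\iota)$ is surjective by \eqref{eq:coker}. By the Snake Lemma,
  $\ker T(\iota)$ is an extension of a subquotient of $(D/D')\otimes E$ by a
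  quotient of $GK$. So it is finitely generated over $\Sigma$.

  Apply this first to $s\colon S\to S_{\geq1}$, with $\Sigma=S$. By Lemma
  \ref{L:pencil}\eqref{pencil:s}, the sheaf $Q=T(\Orb_X[f])$ is isomorphic to
  $T(S_n)$ for $n\gg0$. In particular, it is small. Apply it next to the
  endomorphism $g(f)$ of $\Orb_X[f]$, with $g$ monic and $\Sigma=\Orb_X$. By
  Lemma \ref{L:pencil}\eqref{pencil:t}, $g(f)$ is injective on $Q$. But for
  each coherent $E'$, the finite module $\Hom(E',Q)$ is annihilated by some
  such $g(f)$. Hence $Q=0$, and $G(S_n\otimes M)$ is coherent for $n\gg0$. As
  $M\to S_n\otimes M$ has torsion kernel, $GM$ is coherent.

  \emph{Step 3: $G^iM=0$ for $1\leq i\leq r$.} We use induction on $i$, and may
  assume that $M$ is generated. Each $N\in\cB$ has a largest torsion subobject
  in $\cB$: by Step 2, we can take one whose image under $G$ is maximal. Let
  $N^\flat$ be the quotient. It is functorial in $N$, and
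  $G^iN\subseteq G^iN^\flat$. For coherent $D$ put
  \[
    \Psi(D)=\HH^0\bigl(X,G^i((D\otimes M)^\flat)\bigr),
  \]
  and extend this $R$-linear functor to $\QCOH(X)$ by filtered colimits.

  If $\Orb_X\subseteq D\subseteq\cK$ is coherent, then
  $M^\flat\to(D\otimes M)^\flat$ is injective, with torsion cokernel $C$. Since
  $(D\otimes M)^\flat$ is generated, $G((D\otimes M)^\flat)\to GC$ is surjective
  by Lemma \ref{L:surjective}. So $G^iM^\flat\simeq G^i((D\otimes M)^\flat)$.
  It follows that $\Psi(\Orb_X)\simeq\Psi(\cK)$ is a $\kappa$-vector space. It
  is finite over $R$ by Lemma \ref{L:adjoint}, whereas $\kappa$ is not. So it
  is zero.

  Thus $\HH^0(X,G^iM)=0$ for every generated $M$. As $\Lambda\otimes M$ is a
  filtered colimit of generated objects, we conclude that
  $(G^iM)(A)=\HH^0(X,G^i(\Lambda\otimes M))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:A}]
  Suppose that $c^*$ is an equivalence. Then $\Orb_\cX=c^*\Orb_X$ is coherent.
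  Condition \eqref{A:fin} follows from (P1), as $\HH^0$ and $\HH^1$ are
  $\Hom(\Orb,-)$ and $\Ext^1(\Orb,-)$ in the category of coherent sheaves.
  Condition \eqref{A:pts} follows on passing to $\Orb_Z$-modules, and
  \eqref{A:dom} follows from faithfulness. The necessity in the second
  assertion is also clear from (P1).

  Conversely, assume \eqref{A:coh}--\eqref{A:dom}. Take $r=1$ for the first
  assertion, and the given $r$ for the second. Then Setup \ref{setup} holds.
  Let $Z\subseteq X$ be an integral closed substack. If $Z$ is an orbit closure,
  then all objects of $\COH(\cX_Z)$ are good by Lemma \ref{L:comparison}. If
  not, then $Z$ has more than one point, and Proposition \ref{P:proper} or
  Proposition \ref{P:pencil} applies to it. By Lemma \ref{L:devissage}, all
  objects of $\cB$ are good.

  The map $\Orb_X\to G\one$ is surjective by Lemma \ref{L:surjective}. Its
  kernel kills $\one$ by adjunction, and so is zero by \eqref{A:dom}. The
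  theorem now follows from Proposition \ref{P:equivalence} and Lemma
  \ref{L:comparison}.
\end{proof}

\begin{remark}
  The same proof gives Theorem \ref{MT:A} for every stack of finite type over
  $R$ with affine diagonal that satisfies (P1) and (P2).
\end{remark}

\section{Applications}\label{S:applications}
For locally ringed spaces, the condition on fibres in Theorem \ref{MT:B} can be
checked topologically, and properness becomes a conclusion.

\begin{corollary}
  Let $X$ be a separated scheme of finite type over a noetherian ring $R$. Let
  $c\colon\cX\to X$ be a morphism of locally ringed spaces whose fibres over
  closed points are discrete. Suppose that $\Orb_\cX$ is coherent and that
  $\HH^0$ and $\HH^1$ of coherent sheaves on $\cX$ are finite over $R$. Then
  $\COH(\cX)\simeq\COH(Y)$ for a scheme $Y$ that is finite over $X$ and proper
  over $R$.
\end{corollary}
\begin{proof}
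  Let $X\subseteq\bar X$ be a Nagata compactification, and let $x\in\bar X$ be
  closed. A module over $c^*\kappa(x)$ is supported on the closed discrete set
  $c^{-1}(x)$. So it has no higher cohomology, and its $\HH^0$ is the product
  of its stalks. Theorem \ref{MT:B} gives $Y=\spec\cA$, finite over $\bar X$.
  If $x\notin X$, then $\kappa(x)\otimes\cA=G(c^*\kappa(x))=0$ by Lemma
  \ref{L:good}\eqref{good:proj}. So $Y$ maps into $X$.
\end{proof}

We finish with the examples announced in the introduction.

\begin{example}[Degree zero]
  Let $R$ be a discrete valuation ring that is not complete. Then
  $\spec\hat R\to\spec R$ satisfies all conditions of Theorem \ref{MT:A} except
  the finiteness of $\HH^0$.
\end{example}

\begin{example}[Higher degrees]
  Let $R$ be a discrete valuation ring with fraction field $K$, and let
  $n\geq1$. Let $W$ be the usual finite model of the sphere $S^n$, which has
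  $2n+2$ points, ringed by the constant sheaf $K$. Form $\cX$ by gluing an open
  point $w\in W$ to the generic point of $X=\spec R$. Collapsing $W$ defines
  $c\colon\cX\to X$, and all of (H1)--(H5) hold except (H2). A coherent sheaf
  on $\cX$ consists of a finite $R$-module $N$, a $K$-local system $V$ on
  $S^n$, and an isomorphism $V_w\simeq N\otimes_RK$. Its cohomology is given by
  the Mayer--Vietoris sequence.

  If $n=1$, then $\HH^0\subseteq N$ is finite and $\HH^i=0$ for $i\geq2$. But
  the sheaves with non-trivial monodromy do not come from $X$. So the
  finiteness of $\HH^1$ cannot be omitted.

  If $n\geq2$, then $\HH^0=N$, $\HH^n=N\otimes_RK$, and the other groups
  vanish. So $c^*$ is an equivalence, although (H2) fails, and
  \eqref{eq:comparison} fails to be bijective exactly in degree $n$.
\end{example}

\begin{example}[Infinite stabilizers]
  Let $k$ be a field of characteristic $0$ and let
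  $X=[\mathbf{A}^1_k/\mathbf{G}_m]$, whose good moduli space is $\spec k$. Let
  $o\simeq\spec k$ be its open point. Let $\Gamma=X\amalg o$, viewed as an open
  subgroup of the constant group $\mathbf{Z}/2$ over $X$. Put $\cX=B\Gamma$,
  with its lisse-\'etale topos. Then $c\colon\cX\to X$ is \'etale, is a
  homeomorphism, and is an isomorphism over the closed point. The section
  $X\to\cX$ is an \'etale neighbourhood of the closed point, so there are
  Mayer--Vietoris sequences \cite[\S5]{HR}
  \[
    \cdots\to\HH^i(\cX,M)\to\HH^i(X,M)\oplus\HH^i(B_k(\mathbf{Z}/2),M)\to
    \HH^i(o,M)\to\cdots.
  \]
  Hence coherent sheaves on $\cX$ have finite-dimensional total cohomology, and
  the analogues of all of (H1)--(H5) hold. But a coherent sheaf on $\cX$ is a
  coherent sheaf $E$ on $X$ together with an involution of $E|_o$. So $c^*$ is
  not essentially surjective.
\end{example}

\appendix
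\section{Two lemmas}\label{S:appendix}
The first lemma says that $F$ is tame in the sense of Lurie \cite{Lurie}. The
notation is that of \S\ref{S:adjoints}.

\begin{lemma}\label{L:flat}
  Let $E''\in\QCOH(X)$ be flat. Then $E''\otimes-$ is exact on $\cC$, and every
  exact sequence $0\to E'\to E\to E''\to0$ in $\QCOH(X)$ stays exact after
  tensoring with an object of $\cC$.
\end{lemma}
\begin{proof}
  Let $B$ and $\cT$ be as in Definition \ref{D:morphism}. Write the sequence as
  a filtered colimit of exact sequences
  $0\to E'_\alpha\to E_\alpha\to E''_\alpha\to0$ of coherent sheaves. Since
  $E''(B)$ is flat, for each $\alpha$ some transition map
  $E''_\alpha(B)\to E''_\beta(B)$ factors through a finite free module. It
  therefore induces zero on $\Tor_1^B$.

  Let $M'\subseteq M$ in $\cB$. Over $\cT$, the kernels of
  $E''_\alpha\otimes M'\to E''_\alpha\otimes M$ and
  $E'_\alpha\otimes M\to E_\alpha\otimes M$ are quotients of
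  $\Tor_1^B(E''_\alpha(B),M/M')$ and $\Tor_1^B(E''_\alpha(B),M)$ respectively,
  naturally in $\alpha$. So the transition maps from $\alpha$ to $\beta$ vanish
  on these kernels, and both colimits are zero in $\cC$. The general case
  follows by taking filtered colimits.
\end{proof}

\begin{lemma}\label{L:gms}
  Let $X$ be of finite type over $R$ with affine diagonal. If $X$ has a good
  moduli space that is proper over $R$, then $X$ satisfies \textup{(P1)} and
  \textup{(P2)}.
\end{lemma}
\begin{proof}
  The direct image to the good moduli space preserves coherence
  \cite[Thm.~4.16]{Alper}. The higher direct images of quasi-coherent sheaves
  vanish, because the diagonal is affine. This gives (P1).

  For (P2), put $X'=X\otimes_RR[[t]]$, and let $\pi\colon X'\to Y$ be its good
  moduli space. The sheaves $Q_k=\ker t^k$, with transition maps given by $t$,
  form a coherent sheaf on the $t$-adic completion of $X'$. We use two results
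  of Alper--Hall--Rydh. First, there is an \'etale cover $\spec B_0\to Y$ over
  which $X'$ has the resolution property \cite[\S6]{AHR}. Second, a noetherian
  stack with affine diagonal and the resolution property, whose good moduli
  space is the spectrum of a $t$-adically complete ring, has the same coherent
  sheaves as its $t$-adic completion \cite[Cor.~1.7]{AHR}.

  Let $\spec B_\bullet$ be the \v{C}ech nerve of the cover, let $\hat B_p$ be
  the $t$-adic completion of $B_p$, and put $X_p=X'\times_Y\spec\hat B_p$. Then
  $(Q_k)$ algebraizes to coherent sheaves $N_p$ on the $X_p$, compatibly with
  pullback. As $X_0\to X'$ is affine, some $E'\in\COH(X')$ admits a surjection
  $E'|_{X_0}\to N_0$. The finite $\hat B_p$-modules $\Hom(E'|_{X_p},N_p)$ are
  compatible with the flat face maps of $\hat B_\bullet$. So they descend to a
  coherent sheaf on the $t$-adic completion of $Y$. By the existence theorem
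  for proper algebraic spaces \cite[Thm.~V.6.3]{Knutson}, this sheaf comes from
  some $H\in\COH(Y)$. The evaluation maps descend to compatible surjections
  $\pi^*H\otimes E'\to Q_k$. Now take for $E$ a coherent subsheaf of the direct
  image of $\pi^*H\otimes E'$ along the affine morphism $X'\to X$ that surjects
  onto $Q_1$.
\end{proof}

\begin{thebibliography}{Stacks}
\bibitem[AHR]{AHR} J.~Alper, J.~Hall, and D.~Rydh, \emph{The \'etale local
  structure of algebraic stacks}, arXiv:1912.06162, version of March 2025.
\bibitem[Alp13]{Alper} J.~Alper, \emph{Good moduli spaces for Artin stacks},
  Ann. Inst. Fourier \textbf{63} (2013), 2349--2402.
\bibitem[CS]{CS} D.~Clausen and P.~Scholze, \emph{Condensed mathematics and
  complex geometry}, arXiv:2605.11731.
\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
  alg\'ebrique III$_1$}, Publ. Math. IH\'ES \textbf{11} (1961).
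\bibitem[GAGA]{GAGA} J.-P.~Serre, \emph{G\'eom\'etrie alg\'ebrique et
  g\'eom\'etrie analytique}, Ann. Inst. Fourier \textbf{6} (1955--1956), 1--42.
\bibitem[GZB15]{GZB} A.~Geraschenko and D.~Zureick-Brown, \emph{Formal GAGA for
  good moduli spaces}, Algebr. Geom. \textbf{2} (2015), 214--230.
\bibitem[Hal23]{Hall} J.~Hall, \emph{GAGA theorems}, J. Math. Pures Appl.
  \textbf{175} (2023), arXiv:1804.01976.
\bibitem[HLP23]{HLP} D.~Halpern-Leistner and A.~Preygel, \emph{Mapping stacks
  and categorical notions of properness}, Compos. Math. \textbf{159} (2023).
\bibitem[HR17]{HR} J.~Hall and D.~Rydh, \emph{Perfect complexes on algebraic
  stacks}, Compos. Math. \textbf{153} (2017), 2318--2367.
\bibitem[Knu71]{Knutson} D.~Knutson, \emph{Algebraic spaces}, Lecture Notes in
  Math. 203, Springer, 1971.
\bibitem[K\"op74]{Kopf} U.~K\"opf, \emph{\"Uber eigentliche Familien
  algebraischer Variet\"aten \"uber affinoiden R\"aumen}, Schr. Math. Inst.
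  Univ. M\"unster, 1974.
\bibitem[KS06]{KS} M.~Kashiwara and P.~Schapira, \emph{Categories and sheaves},
  Grundlehren Math. Wiss. 332, Springer, 2006.
\bibitem[Lur]{Lurie} J.~Lurie, \emph{Tannaka duality for geometric stacks},
  arXiv:math/0412266.
\bibitem[Nee]{Neeman} A.~Neeman, \emph{Triangulated categories with a single
  compact generator, and two Brown representability theorems},
  arXiv:1804.02240.
\bibitem[Ols05]{Olsson} M.~Olsson, \emph{On proper coverings of Artin stacks},
  Adv. Math. \textbf{198} (2005), 93--106.
\bibitem[PY16]{PY} M.~Porta and T.~Y.~Yu, \emph{Higher analytic stacks and GAGA
  theorems}, Adv. Math. \textbf{302} (2016), 351--409.
\bibitem[SGA1]{SGA1} A.~Grothendieck and M.~Raynaud, \emph{Rev\^etements
  \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.
\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{Stacks Project},
  \url{https://stacks.math.columbia.edu}.
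\bibitem[Wan]{Wang} Q.~Wang, \emph{The relative GAGA theorem and an application
  to the analytic mapping stacks}, arXiv:2601.12299.
\end{thebibliography}
\end{document}
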